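\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\heading}[1]{\vspace{8mm}\centerline{\bf #1}\vspace{5mm}}
\newcommand{\assumption}[2]{\par\medskip\noindent\fbox{\begin{minipage}{0.97\textwidth}{\bf Assumption #1.} #2\end{minipage}}\par\medskip}

\title{Transfer operators and subcritical Besov potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arbieto and Smania proved that transfer operators are quasi-compact on Besov spaces when the potential obeys a scale-invariant regularity estimate with small enough constants. We show that the estimate is needed only for a majorant of the potential. The quotient may be any bounded element of the Besov space, provided one passes to a larger space.

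For interval maps with $1<\lambda\le|T'|\le\Lambda$, the condition $T'\in B^s_{p,q}$ guarantees a spectral gap if and only if $\Lambda^{1-sp}<\lambda$. We find the threshold on tori of every dimension. For $C^1$ expanding maps of tori, any positive Besov regularity of the Jacobian gives exponential mixing.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\heading{I. INTRODUCTION.}

Let $T$ be an expanding map and $m$ a reference measure. The transfer operator $\Phi$ sends a density to the density of its image under $T$. It first multiplies by a potential, the reciprocal of the Jacobian, and then sums over inverse branches. The second operation improves regularity, while the first can destroy it. We ask how rough the potential may be before the balance is lost.

\medskip
\noindent\textit{We obtain a \textbf{spectral gap} for potentials that \textbf{belong to a Besov space but are not multipliers of it}. The phase space is any measure space with a good grid. For Lipschitz expanding maps of the interval and of tori we determine the \textbf{exact amount of Besov regularity} that the Jacobian must have.}

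\section{Transfer operators and rough potentials}

Arbieto and Smania \cite{AS} study transfer operators on the Besov space $\cB=\cB^s_{p,q}$ of a measure space with a good grid. Their main results \cite[Theorem 11.1, Corollary 13.1, Theorem 14.1]{AS} bound the essential spectral radius and give a Lasota--Yorke inequality. They restrict the potential $g$ in two ways.

\medskip
\noindent{\it Scale invariance.} For some $\beta>s$, the $\cB^\beta_{p,q}$-norm of $g1_W$ must be at most a multiple of $m(W)^{1/p-\beta}$ for every cell $W$ of the grid. So $g$ may not look rougher under magnification. This fails for $4+\sin(1/x)$, although that function lies in $B^{1/2}_{1,\infty}([0,1])$.

\medskip
\noindent{\it An a priori estimate.} The constant in this requirement is a factor of their bound for the essential spectral radius. It must therefore be small.

\medskip
We transfer both restrictions to a majorant of $g$, which can be taken constant on each branch.

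\section{Looking for the weakest regularity}

Lasota and Yorke \cite{LY} treated piecewise $C^2$ interval maps. Hofbauer and Keller \cite{HK} allowed potentials of bounded variation, and Keller \cite{K} potentials of bounded $p$-variation. In higher dimension, Saussol \cite{Sa}, Thomine \cite{T}, Nakano and Sakamoto \cite{NS}, and Baladi and Castorrini \cite{BC} use potentials that are at least piecewise H\"older. Liverani \cite{L} works with integrability conditions on the derivative of $(DT)^{-1}$, and he doubts in a footnote that $W^{1,1}$ regularity would be enough.

The work closest to ours, besides \cite{AS}, is its companion by Smania \cite{Best}. It treats bi-Lipschitz interval maps with Jacobian in the critical space $\cB^{1/p}_{p,\infty}$, under an a priori estimate. We know of no earlier theorem that gives a spectral gap when the regularity assumption on the Jacobian is only membership in $B^s_{p,q}$ with $sp$ below the dimension.

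Continuity of the Jacobian is not enough. G\'ora and Schmitt \cite{GS} built a piecewise $C^1$ expanding map with no absolutely continuous invariant probability ({\it acip}), and Avila and Bochi \cite{AB} showed that a generic $C^1$ map has none. For logarithmic moduli of continuity there are polynomial bounds on correlations; see Kloeckner \cite{Kl}. In symbolic dynamics, Gallo and Paccaut \cite{GP} proved the existence of $g$-measures when the discontinuities of $g$ have negative pressure. Our threshold expresses a related idea, but our potentials may be discontinuous everywhere.

\section{What does a larger Banach space buy?}

If the quotient of the potential by its majorant is a multiplier, we stay on $\cB$, and the regularity of the quotient disappears from the bound (Theorem \ref{mult}). Otherwise $\Phi$ need not preserve $\cB$. Our main result (Theorem \ref{main}) then gives quasi-compactness on an explicit space $\cX\supset\cB$.

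The same method applies to interval maps with $\lambda\le|T'|\le\Lambda$. It lowers the required regularity from $sp=1$ to
$$sp>1-\frac{\log\lambda}{\log\Lambda},$$
and this range is exact for all $1<\lambda<\Lambda$. In particular, Jacobians in $B^{1/p}_{p,\infty}$ need no a priori estimate.

An atom of $\cX$ is measured by two norms. One sees only the size of a regular envelope of the function, and the other sees its oscillation. We cut each atom at a large height. Above the cut the envelope is thin, and the majorant contracts it. Below the cut the function is bounded, so the rough potential adds only a bounded amount of oscillation.

Several tools are classical. The space $\cX$ comes from the $J$-method of real interpolation \cite{BL}. The envelope norms are variants of Choquet integrals with respect to capacities \cite{A}. The gauges of Section \ref{geo} follow Haj\l asz \cite{Ha} and Keller \cite{K}. The last counterexample uses Cantor sets of positive measure, as Bowen \cite{Bo} did.

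\heading{II. PRELIMINARIES.}

\section{Good grids and Besov spaces}

Let $(I,m)$ be a probability space. A {\bf good grid} is a nested sequence of finite partitions $\cP^k$, with $\cP^0=\{I\}$, that generates the $\sigma$-algebra and satisfies $0<\lambda_1\le m(Q)/m(\hat Q)\le\lambda_2<1$. Here $\hat Q$ is the parent of $Q$.

Fix $p\in[1,\infty)$, $q\in[1,\infty]$ and $0<s<1/p$, and put $a_Q=m(Q)^{s-1/p}1_Q$. The space $\cB=\cB^s_{p,q}$ consists of the sums $f=\sum_k\sum_{Q\in\cP^k}s_Qa_Q$ for which
$$\Big(\sum_k\Big(\sum_{Q\in\cP^k}|s_Q|^p\Big)^{q/p}\Big)^{1/q}<\infty,$$
and $\|f\|_\cB$ is the infimum of this quantity. The series over $k$ converges absolutely in $L^p$, hence almost everywhere. Note that $\|1\|_\cB\le1$.

By \cite{Sm}, or \cite[Section 5]{AS}, $\cB$ is a Banach space, its unit ball is compact in $L^1$, and it embeds continuously in $L^t$ for some $t>1$. In particular
\begin{equation}\label{tail}
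\|(|f|-A)_+\|_1\le CA^{1-t}\|f\|_\cB^t .
\end{equation}
For $A\ge 0$ let $\tau_A$ be the radial retraction of $\mathbb C$ onto $\{|z|\le A\}$. It is $1$-Lipschitz. It will matter that the next inequalities hold with constant one.

\begin{lemma}\label{chain} Let $f\in\cB$.
\begin{itemize}
\item[A.] The functions $\tau_Af$ and $(|f|-A)_+$, $A\geq 0$, have norm at most $\|f\|_\cB$.
\item[B.] If $f,u\in\cB\cap L^\infty$, then $\|uf\|_\cB\le\|u\|_\infty\|f\|_\cB+\|f\|_\infty\|u\|_\cB$.
\item[C.] If $|u|\le1$, $|f|\le h$ and $h,uh\in\cB$, then $\|uf\|_\cB\le\|f\|_\cB+\|uh\|_\cB+\|h\|_\cB$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\phi\colon\mathbb C^n\to\mathbb C$ vanish at $0$ and be $c_i$-Lipschitz in its $i$-th variable. We claim that
$$\|\phi(f_1,\dots,f_n)\|_\cB\le\sum_i c_i\|f_i\|_\cB.$$
Take a representation of each $f_i$. For $Q\in\cP^k$ let $F_i(Q)$ be the value on $Q$ of its partial sum up to level $k$, and put $F_i(\hat I)=0$. The coefficient of $a_Q$ is $m(Q)^{1/p-s}(F_i(Q)-F_i(\hat Q))$. Define new coefficients by the same formula from $\phi(F_1,\dots,F_n)$. The new partial sums converge almost everywhere to $\phi(f_1,\dots,f_n)$, and Minkowski's inequality gives the claim.

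Item A follows at once. For B take $\phi(x,y)=\tau_{\|u\|_\infty}(x)\,\tau_{\|f\|_\infty}(y)$. For C take $\phi(x,y,z)=\tau_{|z|}(x)\tau_{|z|}(y)/|z|$, with value $0$ at $z=0$. This is $1$-Lipschitz in each variable, and $\phi(f,uh,h)=uf$.
\end{proof}

\section{Dominated transfer operators}

Consider countably many branches $h_r\colon I_r'\to I_r$ between subsets of $I$, weights $G_r\ge0$ vanishing outside $I_r'$, and the operator $Lf=\sum_rG_r\cdot f\circ h_r$.

\assumption{$A_1$}{$L$ is bounded on $L^1$, and there are $\theta,C>0$ such that $\|Lf\|_\cB\le\theta\|f\|_\cB+C\|f\|_1$ for every $f\in\cB$.}

This inequality is what the main theorem of \cite{AS} provides. Under the hypotheses of \cite[Corollary 13.1]{AS}, $L$ is the sum of an operator of norm at most $\theta=C_{GBS}C_DC_{DRSES}C_{GC}$ and a finite-rank operator whose coefficients are continuous on $L^1$.

For a measurable function $u$ with $|u|\le1$ define
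$$\Phi f=L(uf)=\sum_rg_r\cdot f\circ h_r,\qquad g_r=G_r\cdot u\circ h_r .$$
If the sets $I_r$ are disjoint, every family of potentials with $|g_r|\le G_r$ has this form. When the constants $G_r=\|g_r\|_\infty$ are used, $\theta$ involves only the branches and the sizes of the potentials.

\section{Lipschitz expanding maps}

Let $1<\lambda\le\Lambda$ and let $m$ be Lebesgue measure. A {\bf $(\lambda,\Lambda)$-map} is one of the following.
\begin{itemize}
\item A map of $I=[0,1]$ with finitely many monotone Lipschitz branches and $\lambda\le|T'|\le\Lambda$ almost everywhere. Here $d=1$.
\item A map of $I=\TT^d$ that lifts to a homeomorphism $\tilde T$ of $\mathbb R^d$ with $\lambda|x-y|\le|\tilde Tx-\tilde Ty|\le\Lambda|x-y|$.
\end{itemize}
We write $J=|\det DT|$, $J_*=\operatorname{ess\,inf}J$ and $\Phi f(x)=\sum_{Ty=x}f(y)/J(y)$. We say that $T$ has a {\bf spectral gap} if $\Phi$ is bounded, with essential spectral radius less than $1$, on some Banach space that contains $1$ and embeds continuously in $L^1$.

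For $0<s<1$ and $1\le p<\infty$, $B^s_{p,q}$ is the classical Besov space of $I$. It is defined by $z^{-s}\omega_p(f,z)\in L^q(dz/z)$, where $\omega_p$ is the $L^p$ modulus of continuity. {\it For $s=1$ we let $B^s_{p,q}$ stand for $W^{1,p}$.} In all cases $\omega_p(f,z)\le Cz^s$.

\heading{III. STATEMENT OF RESULTS.}

\section{Essential spectral radius on $\cB^s_{p,q}$}

\begin{theorem}[Multipliers]\label{mult}
Assume $A_1$. If $u$ is any pointwise multiplier of $\cB$ with $|u|\le1$, then the essential spectral radius of $\Phi$ on $\cB$ is at most $\theta$.
\end{theorem}

For $u=1$ this is the bound of \cite{AS}. Neither the multiplier norm of $u$ nor an exponent $\beta>s$ appears.

\section{Lasota--Yorke inequality without multipliers}

\assumption{$A_2$}{$L1\in L^\infty$, $u\in\cB$ and $0\le u\le1$.}

The condition on $L1$ is not required in \cite{AS}. It is automatic for finitely many bounded weights. Put
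$$R=\limsup_n\|\Phi^n1\|_1^{1/n}.$$

\begin{theorem}[Main Theorem]\label{main}
Assume $A_1$, $A_2$ and $\theta<R$. There is a Banach space $\cX$ with continuous inclusions $\cB\subset\cX\subset L^1$, the second one compact, and there is $\kappa<R$, such that
\begin{equation}\label{LY}
\|\Phi^nf\|_\cX\le C\kappa^n\|f\|_\cX+C_n\|f\|_1\qquad(f\in\cX,\ n\ge1).
\end{equation}
On $\cX$ the spectral radius of $\Phi$ is $R$ and the essential spectral radius is at most $\kappa$.
\end{theorem}

The space $\cX$ depends only on $\cB$ and on two small parameters.

\begin{corollary}[Statistical properties]\label{stat}
Assume $A_1$, $A_2$ and $\theta<1$. Suppose that there is a map $T$ with $\int\psi\,\Phi f\,dm=\int\psi\circ T\cdot f\,dm$ for all $\psi\in L^\infty$ and $f\in L^1$. Then the following hold, for some $\kappa<1$.
\begin{itemize}
\item[A.] $\|\Phi^nf\|_\cX\le C\kappa^n\|f\|_\cX+C\|f\|_1$.
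\item[B.] On $L^1$, $\Phi$ has finitely many eigenvalues of modulus one. They are roots of unity, and their eigenspaces are finite-dimensional subspaces of $\cX$. There are finitely many ergodic acips, and almost every orbit enters the set where one of their densities is positive.
\item[C.] Suppose that $1$ is simple and is the only such eigenvalue, and let $\mu$ be the acip. Then
$$\Big|\int\psi\circ T^n\cdot f\,dm-\int\psi\,d\mu\int f\,dm\Big|\le C\kappa^n\|f\|_\cX\|\psi\|_\infty .$$
\item[D.] In case C, every real $v\in\cB\cap L^b(\mu)$ with $b>2$ and $\int v\,d\mu=0$ satisfies the central limit theorem (possibly with zero variance) and the almost sure invariance principle with any error exponent larger than $b/(4b-4)$.
\end{itemize}
\end{corollary}

Even for $u=1$, item D allows more observables than \cite[Corollary 14.3]{AS}. That result requires $6\theta<1$, and $v$ must be the sum of a multiplier and an element of $\cB^{1/p}_{p,\infty}$.

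\section{The threshold for expanding maps}

In this section $0<s\le1$ and $1\le p<\infty$.

\begin{theorem}[Spectral gap]\label{gap}
Let $T$ be a $(\lambda,\Lambda)$-map with $J\in B^s_{p,\infty}$. Suppose that either
\begin{itemize}
\item[(a)] $\Lambda^{d-sp}<J_*$, or
\item[(b)] $J$ is continuous (on the interval: uniformly continuous on each branch).
\end{itemize}
Then $T$ has a spectral gap on a space $\cX\supset B^s_{p,\infty}\cap L^\infty$, and items A and B of Corollary \ref{stat} hold. On the torus the acip is unique, it is equivalent to $m$, and the estimate in item C holds.
\end{theorem}

For example, (a) applies to $T(x)=\int_0^x(4+\sin(1/y))\,dy \bmod 1$, since $\sqrt5<3$. By (b), a $C^1$ expanding map of $\TT^d$ is exponentially mixing as soon as $J\in W^{s,1}$ for some $s>0$.

\begin{theorem}[Exactness on the interval]\label{sharp1}
If $\Lambda^{1-sp}\ge\lambda>1$, there is a $(\lambda,\Lambda)$-map of the interval with $T'\in B^s_{p,1}$ and no spectral gap.
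\end{theorem}

So, for every $q$, all $(\lambda,\Lambda)$-maps of the interval with $|T'|\in B^s_{p,q}$ have a spectral gap {\bf if and only if} $\Lambda^{1-sp}<\lambda$.

\begin{theorem}[Sharpness in every dimension]\label{sharpd}
If $0<\xi<d-sp$, there are $\lambda,\Lambda$ and a $(\lambda,\Lambda)$-map of $\TT^d$ with $\Lambda^\xi<J_*$ and $DT\in B^s_{p,1}$ that has no acip.
\end{theorem}

In particular, every Lipschitz expanding map of $\TT^d$ of class $W^{2,d}$ has an acip, while for each $1\le p<d$ there is one of class $W^{2,p}$ that has none. This supports the doubt expressed in \cite{L}.

One case is left open. When $\Lambda^{d-sp}=J_*$, the gap can fail in every dimension if $sp<1$ (see the end of Section \ref{interval}). We do not decide this equality case for $1\le sp<d$.

\heading{IV. ACTION ON $\cB$ AND ON $\cX$.}

\section{Notation}

Constants $C$ may change from line to line. They do not depend on $n$, while constants $C_n$ may.

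We use Hennion's theorem \cite{He} in the following form. Let $S$ be a bounded operator on a Banach space that embeds compactly in $L^1$, and suppose that $\|S^nf\|\le r_n\|f\|+C_n\|f\|_1$. Then the essential spectral radius of $S$ is at most $\liminf r_n^{1/n}$.

\section{Proof of Theorem \ref{mult}}

Iterating $A_1$ gives
\begin{equation}\label{Ln}
\|L^nf\|_\cB\le\theta^n\|f\|_\cB+C_n\|f\|_1 .
\end{equation}
Let $M$ be the multiplier norm of $u$. Since $|\Phi^nf|\le L^n|f|$, Lemma \ref{chain}.C and \eqref{Ln} give
\begin{align*}
\|\Phi^{n+1}f\|_\cB&\le\theta\big(\|\Phi^nf\|_\cB+(M+1)\|L^n|f|\,\|_\cB\big)+C_n\|f\|_1\\
&\le\theta\|\Phi^nf\|_\cB+(M+1)\theta^{n+1}\|f\|_\cB+C_n\|f\|_1 .
\end{align*}
Hence $\|\Phi^nf\|_\cB\le(1+n(M+1))\theta^n\|f\|_\cB+C_n\|f\|_1$, and Hennion's theorem applies. \qed

\section{Atoms measured by two norms}\label{two}

Suppose we are given the following objects.
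\begin{itemize}
\item[i.] A Banach space $\cY$ of measurable functions with $C^{-1}\|f\|_1\le\|f\|_\cY\le\|f\|_\infty$, such that $|f|\le|h|$ implies $\|f\|_\cY\le\|h\|_\cY$.
\item[ii.] A subspace $\cA\subset L^\infty$ that contains $1$ and is stable under every $\tau_A$, with a seminorm $[\cdot]$ such that $[\tau_Af]\le[f]$. The unit ball of $\|f\|_\cA=\|f\|_\infty+[f]$ is precompact in $\cY$.
\end{itemize}
Fix $\eta\in(0,1)$. The {\bf cost} of $f\in\cA$ is
$$\cost(f)=\|f\|_\cY^{1-\eta}\|f\|_\cA^\eta,$$
and its {\bf roughness} is $\|f\|_\cA/\|f\|_\cY\ge1$. Let $\cX$ be the space of sums $\sum_if_i$ with $f_i\in\cA$ and $\sum_i\cost(f_i)<\infty$, normed by the infimum of the total cost. This norm dominates $\|\cdot\|_\cY$ and is countably subadditive, so $\cX$ is a Banach space. An operator that is bounded on $\cY$ and on $\cA$ is bounded on $\cX$.

\begin{lemma}\label{rough}
The inclusion $\cX\subset\cY$ is compact. Moreover, let $\cS$ be a bounded family of operators on $\cX$ and let $\kappa,r_0>0$. Suppose that $\|Sf\|_\cX\le\kappa\cost(f)$ whenever $S\in\cS$ and $f\in\cA$ has roughness at least $r_0$. Then
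$$\|Sf\|_\cX\le2\kappa\|f\|_\cX+C\|f\|_1\qquad(S\in\cS,\ f\in\cX).$$
\end{lemma}

\begin{proof}
Balls of $\cA$ are precompact in $\cX$, by ii and the inequality $\|f-f'\|_\cX\le\cost(f-f')$. Given $\|f\|_\cX<1$, take a representation of total cost at most $1$, and let $f^{j}$ be the sum of the terms with roughness in $[2^j,2^{j+1})$. Then
$$f=\sum_{j\ge0}f^{j},\qquad\sum_j\|f^{j}\|_\cX\le1,\qquad\|f^{j}\|_\cY\le2^{-j\eta}.$$
Also $f^{j}$ lies in a compact subset of $\cX$, namely the closure of the ball of radius $2^{j+1}$ of $\cA$. The first assertion follows.

If the second fails, there are $S_k\in\cS$ and $f_k$ with $\|f_k\|_\cX=3/4$ and $\|S_kf_k\|_\cX>3\kappa/2+k\|f_k\|_1$. Then $f_k\to0$ in $L^1$. Along a subsequence, $f_k^{j}\to\phi^{j}$ in $\cX$ for every $j$. We have $\sum_j\|\phi^{j}\|_\cX\le1$ and $f_k\to\sum_j\phi^{j}$ in $\cY$, so $\sum_j\phi^{j}=0$. If $2^{j_0}\ge r_0$, then
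$$\limsup_k\|S_kf_k\|_\cX\le\kappa+\sup_{S\in\cS}\|S\|\,\Big\|\sum_{j<j_0}\phi^{j}\Big\|_\cX .$$
The last norm tends to $0$ as $j_0\to\infty$, a contradiction.
\end{proof}

\section{Controlling the essential spectral radius}

Let $\Phi$ be a positive operator that is bounded on $\cY$ and on $L^\infty$. Let $\varrho$ be its spectral radius on $\cY$, so that $\varrho\ge R=\limsup\|\Phi^n1\|_1^{1/n}$. Let $\cS$ be a family of linear operators on $\cY$ that preserve $\cA$, with $\Phi\in\cS$ and $|Sf|\le\Phi|f|$ for all $S\in\cS$. No upper bound on $\varrho$ is assumed: it will be part of the conclusion.

\begin{proposition}[Key estimate]\label{key}
Suppose that there is $\zeta\in(0,\varrho)$ with the following properties.
\begin{itemize}
\item[(P)] {\bf Peaks.} For every $n$ there is $A_n$ such that $\|\Phi^n(|f|-A_n)_+\|_\cY\le C\zeta^n$ whenever $\|f\|_\cY\le1$.
\item[(O)] {\bf Oscillations.} $[S^nf]\le C\zeta^n[f]+C_n\|f\|_\infty$ for all $n$, $S\in\cS$ and $f\in\cA$.
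\end{itemize}
Then $\varrho=R$. For every small $\eta$ there is $\kappa<R$ such that all $S\in\cS$ satisfy \eqref{LY} with the same constants. On $\cX$ the spectral radius of $\Phi$ is $R$ and the essential spectral radius is at most $\kappa$.
\end{proposition}

\begin{proof}
{\bf Step I.} Let $K=\sup_\cS\|S\|_\cA$, which is finite by (O). For small $\eta$ we can choose $\kappa$ with
$$\max\{\zeta^{1-\eta}K^\eta,\ \varrho^{1-\eta}\zeta^\eta\}<\kappa<\varrho .$$
Fix $n$. Let $f\in\cA$, $y=\|f\|_\cY$ and $a=\|f\|_\cA$. Write $f=f_1+f_2$ with $f_1=\tau_{A_ny}f$. Since $|f_2|=(|f|-A_ny)_+$, property (P) gives
$$\|S^nf_2\|_\cY\le C\zeta^ny,\qquad\|S^nf_2\|_\cA\le2K^na .$$
Property (O) and the $L^\infty$ bound give
$$\|S^nf_1\|_\cY\le\|\Phi^n\|_\cY\,y,\qquad\|S^nf_1\|_\cA\le C\zeta^na+C_nA_ny .$$
If the roughness $a/y$ is large enough, depending on $n$, the last term is at most $\zeta^na$. In that case
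$$\|S^nf\|_\cX\le\cost(S^nf_1)+\cost(S^nf_2)\le C\kappa^n\cost(f).$$
Lemma \ref{rough}, applied to $\{S^n\colon S\in\cS\}$, gives \eqref{LY}. By Hennion's theorem the essential spectral radius is at most $\kappa$.

\medskip\noindent
{\bf Step II.} Let $\|\cdot\|_*$ be the norm of $\cY$ or of $L^1$, and let $b_n=\sup\{\|\Phi^nf\|_*\colon\|f\|_\cY\le1\}$. From $|f|\le A_N+(|f|-A_N)_+$ we get
$$b_{n+N}\le A_N\|\Phi^{n+N}1\|_*+C\zeta^Nb_n .$$
Iterate this with $N$ fixed, and then let $N\to\infty$. The result is
\begin{equation}\label{renew}
\limsup b_n^{1/n}\le\max\big\{\zeta,\ \limsup\|\Phi^n1\|_*^{1/n}\big\}.
\end{equation}

For the norm of $\cY$, \eqref{renew} gives $\limsup\|\Phi^n1\|_\cY^{1/n}\ge\varrho$. Since $1\in\cX$, the spectral radius on $\cX$ is at least $\varrho>\kappa$. It is therefore the modulus of an eigenvalue. The eigenfunction lies in $\cY$, so this modulus is exactly $\varrho$.

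For the norm of $L^1$, the same eigenfunction shows that $\limsup b_n^{1/n}\ge\varrho$. Now \eqref{renew} gives $R\ge\varrho$.
\end{proof}

\section{Proof of Theorem \ref{main} and its consequences}

\begin{proof}[Proof of Theorem \ref{main}]
{\bf Step I: The spaces.} Let $K_1$ be the norm of $L$ on $L^1$, so that $K_1\ge R>\theta$. Choose $\epsilon\in(0,1)$ with $\zeta=\theta^{1-\epsilon}K_1^\epsilon<R$. Then $\theta\le\zeta$. Define
$$\|f\|_\cY=\inf\Big\{\sum_i\|h_i\|_\cB^{1-\epsilon}\|h_i\|_1^\epsilon\colon\ 0\le h_i\in\cB,\ |f|\le\sum_ih_i\text{ a.e.}\Big\}.$$
This norm is countably subadditive and satisfies i of Section \ref{two}. Since $L$ is positive and bounded on $\cB$ and $L^1$, both $L$ and $\Phi$ are bounded on $\cY$. They are bounded on $L^\infty$ by $A_2$.

Take $\cA=\cB\cap L^\infty$ and $[f]=\|f\|_\cB$. By Lemma \ref{chain}.A,
\begin{equation}\label{interp}
\|f\|_\cY\le\|f\|_\cB^{1-\epsilon}\|f\|_1^\epsilon .
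\end{equation}
Since the unit ball of $\cB$ is compact in $L^1$, ii holds.

\medskip\noindent
{\bf Step II: Oscillations.} By $A_1$ and Lemma \ref{chain}.B,
\begin{equation}\label{osc}
\|\Phi f\|_\cB\le\theta\|f\|_\cB+(\theta\|u\|_\cB+C)\|f\|_\infty .
\end{equation}
Iterating gives (O).

\medskip\noindent
{\bf Step III: Peaks.} Fix $n$. By \eqref{Ln} there is $\delta>0$ such that $\|L^nh\|_\cB\le2\theta^n\|h\|_\cB$ whenever $\|h\|_1\le\delta\|h\|_\cB$. Call such $h$ {\it thin}.

Let $\|f\|_\cY\le1$, and take $|f|\le\sum h_i$ with $\sum\|h_i\|_\cB^{1-\epsilon}\|h_i\|_1^\epsilon\le2$. Let $h'$ be the sum of the thin terms and $h''$ the sum of the others. Then
$$\|L^nh'\|_\cY\le4\zeta^n,\qquad\|h''\|_\cB\le2\delta^{-\epsilon}.$$
By \eqref{tail}, \eqref{interp} and Lemma \ref{chain}.A, there is $A_n$, independent of $f$, with $\|L^n(h''-A_n)_+\|_\cY\le\zeta^n$. Now $(|f|-A_n)_+\le h'+(h''-A_n)_+$, and $\Phi^n\le L^n$ on nonnegative functions. This gives (P), and Proposition \ref{key} applies.

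\medskip\noindent
{\bf Step IV: $\cB\subset\cX$.} For $\|f\|_\cB\le1$ write
$$f=\tau_1f+\sum_{k\ge0}(\tau_{2^{k+1}}f-\tau_{2^k}f).$$
The $k$-th term has $\cB$-norm at most $2$, supremum at most $2^k$, and $L^1$-norm at most $C2^{-k(t-1)}$. Its cost is at most $C2^{k\eta-k(t-1)\epsilon(1-\eta)}$, which is summable for small $\eta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{stat}]
Here $R=1$ and $\Phi$ is a contraction of $L^1$. Iterating \eqref{LY} for one large $n$ gives A.

Items B and C follow by the standard argument, as in \cite[Corollaries 14.1 and 14.2]{AS}. Since $\Phi$ is quasi-compact and power bounded, we have $\Phi^n=\sum_zz^n\Pi_z+O(\kappa^n)$ on $\cX$, after increasing $\kappa<1$. The sum runs over finitely many $z$ of modulus one, and the $\Pi_z$ are projections of finite rank. This gives C.

Each $\Pi_z$ is the limit of the Ces\`aro means of $z^{-n}\Phi^n$. These are contractions of $L^1$, and $\cX$ is dense in $L^1$. So they converge on all of $L^1$, to a projection with the same range. Thus the $L^1$ eigenspaces for $|z|=1$ are the ranges of the $\Pi_z$.

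If $\Phi f=zf$ with $|z|=1$, then equality holds in $|\Phi f|\le\Phi|f|$, and $(f/|f|)^k|f|$ is an eigenfunction for $z^k$. Hence $z$ is a root of unity. Ergodic acips have disjointly supported densities, so there are finitely many. The set $W$ of points that never enter these supports is forward invariant. So $\Pi_11_W$ is an invariant function carried by $W$, with integral $m(W)$, and it must vanish. This proves B.

For D let $\Phi_\omega f=\Phi(e^{i\omega v}f)$, with $\omega\in[-1,1]$. By Lemma \ref{chain} and the claim in its proof, the functions $ue^{i\omega v}$ are bounded in $\cB$. So \eqref{osc} holds uniformly for $\cS=\{\Phi_\omega\}$. By Proposition \ref{key}, after decreasing $\eta$, item A holds uniformly for $\Phi_\omega$. We now have three facts:
\begin{itemize}
\item $\int e^{i\sum_{k<n}\omega_kv\circ T^k}d\mu=\int\Phi_{\omega_{n-1}}\cdots\Phi_{\omega_0}(d\mu/dm)\,dm$;
\item $\Phi_0$ is the direct sum of a rank-one projection and an operator of spectral radius less than $1$;
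\item $\sup_{n,\omega}\|\Phi_\omega^n\|_\cX<\infty$.
\end{itemize}
Together with $v\in L^b(\mu)$, these are the hypotheses of Gou\"ezel \cite[Theorem 2.1]{G}, whose conclusion is D.
\end{proof}

\heading{V. EXPANDING MAPS.}

\section{Proof of Theorem \ref{gap}}\label{geo}

Choose $0<\sigma<\min\{d,sp\}$, with $\Lambda^{d-\sigma}<J_*$ in case (a). Choose $\alpha>0$ with $\alpha\le d-\sigma$ and $\alpha(p+1)\le sp-\sigma$. Let $J_n$ be the Jacobian of $T^n$. Note that $\Phi$ is bounded on $L^\infty$.

\subsection*{Step 1: The spaces}
Define
$$\|f\|_\cY=\inf\Big\{\sum_ic_ir_i^{d-\sigma}\colon\ c_i\geq 0,\ |f|\le\sum_ic_i1_{B(x_i,r_i)}\text{ a.e.}\Big\}.$$
Up to a constant factor, which plays no role, this norm satisfies i of Section \ref{two}.

A {\bf $\delta$-gauge} of $f$ is a function $w\ge0$ such that $|f(x)-f(y)|\le w(x)+w(y)$ for all $x,y$ outside a null set with $d(x,y)<\delta$. Put
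$$[f]=\sup_{0<\delta\le1}\delta^{-\alpha}\inf\{\|w\|_\cY\colon w\text{ is a $\delta$-gauge of }f\},$$
and let $\cA=\{f\in L^\infty\colon[f]<\infty\}$. Clearly $[\tau_Af]\le[f]$.

Let $w$ be a $\delta$-gauge of $f$, and divide $I$ into equal dyadic cubes of diameter less than $\delta$. In each cube $Q$ pick a typical point $y_Q$ with $w(y_Q)\le\operatorname{ess\,inf}_Qw+\delta$. Then $|f-\sum_Qf(y_Q)1_Q|\le2w+\delta$. This proves ii. It also shows that every element of $\cX$ is a limit in $\cY$ of dyadic step functions.

\subsection*{Step 2: $B^s_{p,\infty}\cap L^\infty\subset\cA$}
Let $f$ be in this space. Call a dyadic cube of side $2^{-k}$ {\it bad} if the average of $f$ on it differs by more than $2^{-\alpha k}$ from the average on some touching cube of the same side. Let $N_k$ be the union of the bad cubes. By the inequalities of Jensen and Chebyshev there are at most $C2^{k(d-sp+\alpha p)}$ of them. So
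$$\|1_{N_k}\|_\cY\le C2^{k(\sigma-sp+\alpha p)}\le C2^{-\alpha k}.$$
The average on a cube that is not bad is within $2^{-\alpha k}$ of the average on its parent. So at almost every point outside $\bigcup_{j\ge k}N_j$, the value of $f$ is within $C2^{-\alpha k}$ of its average at level $k$. Therefore
$$C2^{-\alpha k}+2\|f\|_\infty\sum_{j\ge k}1_{N_j}$$
is a $2^{-k}$-gauge of $f$, of norm at most $C2^{-\alpha k}$. In particular $g=1/J\in\cA$.

\subsection*{Step 3: Peaks}
Let $\zeta_0=\Lambda^{d-\sigma}/J_*$ in case (a) and $\zeta_0=\lambda^{-\sigma}$ in case (b). In both cases $\zeta_0<1$.

\medskip\noindent{\bf Claim.} {\it For every $n$ there is $r_n>0$ such that $\|\Phi^n1_B\|_\cY\le C\zeta_0^nr^{d-\sigma}$ for all balls $B$ of radius $r<r_n$.}
\medskip

On the torus, $T^n$ is injective on the doubled ball $2B$ when $r$ is small. On the interval, $B$ meets at most two branches of $T^n$, and we treat the two pieces separately.

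In case (a), $\Phi^n1_B$ is at most $J_*^{-n}$ and is supported in a ball of radius $\Lambda^nr$. This gives the claim.

In case (b), for small $r$, $J_n$ is within a factor $2$ of a constant $\bar J$ on $2B$, or on the piece. Then $T^nB$ is covered by $C\bar J\lambda^{-nd}$ balls of radius $\lambda^nr$. On the interval this is clear. On the torus, take a maximal $\lambda^nr$-separated subset of $T^nB$; the balls of radius $\lambda^nr/2$ around its points are disjoint and lie in $T^n(2B)$. Since $\Phi^n1_B\le2/\bar J$, the claim follows.

The case $n=1$, together with the $L^\infty$ bound for large balls, shows that $\Phi$ is bounded on $\cY$. Now let $|f|\le\sum c_i1_{B_i}$, where $B_i$ has radius $t_i$ and $\sum c_it_i^{d-\sigma}\le2$. With $A_n=2r_n^{\sigma-d}$ we have $(|f|-A_n)_+\le\sum_{t_i<r_n}c_i1_{B_i}$. So (P) holds with the rate $\zeta_0<1=R\le\varrho$.

\subsection*{Step 4: Oscillations}
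Let $w$ and $v$ be $\delta$-gauges of $f$ and $g$. On the interval, let $N$ be the $\lambda\delta$-neighbourhood of the endpoints of the images of the branches. On the torus, let $N=\emptyset$. In both cases $\|1_N\|_\cY\le C\delta^\alpha$.

If $x,y\notin N$ and $d(x,y)<\lambda\delta$, their preimages come in pairs $x',y'$ with $d(x',y')<\delta$. For each pair,
$$|(gf)(x')-(gf)(y')|\le\min\{g(x'),g(y')\}\,|f(x')-f(y')|+\|f\|_\infty|g(x')-g(y')|.$$
Summing over the pairs, we see that
$$\Phi w+\|f\|_\infty\Phi(Jv)+2\|\Phi f\|_\infty1_N$$
is a $\lambda\delta$-gauge of $\Phi f$. Apply this $n$ times, starting from the scale $\lambda^{-n}\delta$. We get
$$[\Phi^nf]\le\lambda^{-\alpha n}\|\Phi^n\|_\cY\,[f]+C_n\|f\|_\infty .$$
So (O) holds with any rate in $(\lambda^{-\alpha}\varrho,\varrho)$.

Proposition \ref{key} now gives the spectral gap. Items A and B follow as in the proof of Corollary \ref{stat}.

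\subsection*{Step 5: Mixing on the torus}\

\medskip\noindent{\bf Claim.} {\it If $0\le\rho\in\cX$, $\Phi^k\rho=\rho$ for some $k\geq1$, and $K=\{\rho=0\}$ has positive measure, then $\rho=0$.}
\medskip

Let $n$ be a multiple of $k$. Then $\rho$ vanishes on $T^{-n}K$. The cells $Z=\tilde T^{-n}(z+[0,1)^d)$, $z\in\mathbb Z^d$, have diameter at most $\sqrt d\,\lambda^{-n}$. Let $\nu_n$ be the measure whose density on $Z$ is $m(Z)\,J_n\cdot1_K\circ T^n/m(K)$. Then $\nu_n(Z)=m(Z)$. We show that
\begin{equation}\label{frost}
\nu_n(B)\le Cr^{d-\sigma}\quad\text{for every ball $B$ of radius $r\le1$.}
\end{equation}
Let $U$ be the union of the cells that meet $B$.

In case (a), choose $j$ with $\Lambda^{-j-1}<r\le\Lambda^{-j}$. If $j\le n$, then $\tilde T^jU$ has bounded diameter, so $\nu_n(B)\le m(U)\le CJ_*^{-j}$. If $j>n$, then
$$\nu_n(B)\le CJ_*^{-n}m(\tilde T^nB)\le CJ_*^{-n}\Lambda^{d(n-j)}\le CJ_*^{-j}.$$
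Finally $J_*^{-j}\le Cr^{d-\sigma}$.

In case (b), if $r\ge\lambda^{-n}$ then $m(U)\le Cr^d$. Suppose that $r<\lambda^{-n}$. By uniform continuity, $\log J_n$ varies by $o(n)$ on each cell. So the density of $\nu_n$ is at most $C\lambda^{\sigma n}\le Cr^{-\sigma}$. This proves \eqref{frost}.

Restrict $\nu_n$ to $[0,1)^d$. By \eqref{frost}, $|\int f\,d\nu_n|\le C\|f\|_\cY$. Also $\int f\,d\nu_n\to\int f\,dm$ for dyadic step functions, and so by Step 1 for every $f\in\cX$. Hence $\int\rho\,dm=\lim\int\rho\,d\nu_n=0$, which proves the claim.

Choose $k$ such that $z^k=1$ for all eigenvalues $z$ of modulus one. The fixed points of $\Phi^k$ in $L^1$ lie in $\cX$. If $f$ is a real fixed point, so are $f_+$ and $f_-$, and by the claim one of them vanishes. So the fixed space of $\Phi^k$ is spanned by one function, which is positive almost everywhere. This gives the hypothesis of item C and completes the proof. \qed

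\heading{VI. HOW THE GAP IS LOST.}

\section{Proof of Theorem \ref{sharp1}}\label{interval}

We build infinitely many traps whose escape rates tend to zero. Note that $sp<1$. Until Step 4 we assume that $\Lambda\ge16\lambda$.

\subsection*{Step 1: Words}
Use the alphabet $\{0,\dots,M-1\}$ with $M=\lceil2\lambda\rceil+1\le\Lambda/4$. For each large $j$ choose a set $W_j$ of $\lceil\lambda^j\rceil-1$ words of length $j-1$ without the letter $0$. Write $\#W_j=\mu_j^j$. Then $\mu_j<\lambda$ and $\mu_j\to\lambda$.

A word is {\it $j$-legal} if it is a factor of a concatenation of words $0v$ with $v\in W_j$. The number of $j$-legal words of length $n$ is at most $C_j\mu_j^n$, and it is at least $\mu_j^n$ if $j$ divides $n$. The positions of the zeros give two facts:
\begin{itemize}
\item[i.] A $j$-legal word of length $2j$ is not $i$-legal for $i\ne j$.
\item[ii.] If two $j$-legal factors of a word overlap in at least $2j$ letters, their union is $j$-legal.
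\end{itemize}

We will choose large integers $\ell_j>2j$; the constants $C_j$ do not depend on them. A word is {\it slow of type $j$} if it begins with a $j$-legal word of length $\ell_j$. Put $\gamma(\emptyset)=1$. For a letter $a$, put $\gamma(aw)=\gamma(w)/\lambda$ if $aw$ is slow, and $\gamma(aw)=\gamma(w)/\Lambda$ otherwise.

Let $w$ be slow of type $j$, and let $n\geq\ell_j$ be the length of its longest $j$-legal prefix. Deleting the first $i$ letters leaves a slow word if $i\le n-\ell_j$. By i and ii, it leaves a word that is not slow if $n-\ell_j<i\le n-2j$. So if $w=vw'$ with $|v|=n-2j$, then
$$\gamma(w)=\lambda^{-(n-\ell_j+1)}\Lambda^{-(\ell_j-2j-1)}\gamma(w').$$
Let $Z_k=\sum_{|w|\le k}\gamma(w)$. Summing over $n$, $v$ and $w'$, the slow words of type $j$ contribute at most $e_jZ_k$ to $Z_k$, where $e_j=C_j(\mu_j/\Lambda)^{\ell_j}$. The nonempty words that are not slow contribute at most $Z_k/4$. Take the $\ell_j$ so large that $\sum e_j\le1/4$. Then $Z_k\le1+Z_k/2$, so $Z=\sum_w\gamma(w)\le2$.

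\subsection*{Step 2: The map}
Place disjoint open intervals $G_w$ of length $\gamma(w)$ in $[0,Z]$, in lexicographic order. The $G_w$ with a given prefix $v$ fill an interval $I_v$ up to a null set. For each letter $a$, let $T\colon I_a\to[0,Z]$ be the increasing Lipschitz bijection that maps every $G_{aw}$ affinely onto $G_w$. On $G=G_\emptyset$, let $T$ have $\lceil\lambda\rceil$ full affine branches of slope $\lceil\lambda\rceil Z\in[\lambda,\Lambda]$.

Outside $G$ we have $T'=\Lambda-(\Lambda-\lambda)\sum_j1_{E_j}$, where $E_j$ is the union of the $I_v$ over the $j$-legal words of length $\ell_j$. This set consists of $k_j\le C_j\mu_j^{\ell_j}$ intervals of total length at most $2e_j$. Hence $\omega_p(1_{E_j},z)^p\le4\min\{k_jz,e_j\}$, and
$$\|1_{E_j}\|_{B^s_{p,1}}\le Ck_j^se_j^{1/p-s}\le C_j\big(\mu_j\Lambda^{sp-1}\big)^{\ell_j/p}.$$
Since $\mu_j<\lambda\le\Lambda^{1-sp}$, we can choose $\ell_j$ so that the right side is at most $2^{-j}$. Then $T'\in B^s_{p,1}$.

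\subsection*{Step 3: No gap}
Let $m$ be normalized Lebesgue measure on $[0,Z]$. A point of $G_w$ first visits $G$ at time $|w|$, and $T^{|w|+1}$ sends the uniform distribution on $G_w$ to $m$. So the series
$$U(z)=1+\sum_{n\ge0}m(T^{-n}G)z^{n+1},\qquad P(z)=\frac1Z\sum_w\gamma(w)z^{|w|+1}$$
satisfy the renewal equation $U=1/(1-P)$.

A $j$-legal word of length $n$ has $\gamma(w)\ge\lambda^{-n}\Lambda^{-\ell_j}$. So the radius of convergence of $P$ is at most $\lambda/\mu_j$ for every $j$, and it equals $1$. By Pringsheim's theorem, $P$ is singular at $z=1$.

If $T$ had a spectral gap, then $U(z)=1+z\int_G(\mathrm{Id}-z\Phi)^{-1}1\,dm$ would be meromorphic in a disc of radius larger than $1$, and so would $P=1-1/U$. Being bounded on $[0,1)$, $P$ would be holomorphic at $1$. This is a contradiction.

\subsection*{Step 4: Arbitrary $\lambda$ and $\Lambda$}
Choose $k$ with $\Lambda^k\ge16\lambda^k$ and build $T$ for the pair $(\lambda^k,\Lambda^k)$. For $0\le i<k$ let $\phi_i(x)=\int_0^x(T')^{i/k}$ and $X_i=\phi_i([0,Z])$. Place the intervals $X_i$ side by side. Define $\hat T=\phi_{i+1}\circ\phi_i^{-1}\colon X_i\to X_{i+1}$ for $i<k-1$, and $\hat T=T\circ\phi_{k-1}^{-1}\colon X_{k-1}\to X_0$.

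Then $\hat T'\circ\phi_i=(T')^{1/k}\in[\lambda,\Lambda]$. The estimate of Step 2 applies to the sets $\phi_i(E_j)$, so $\hat T'\in B^s_{p,1}$. The interval $X_0$ is completely invariant under $\hat T^k$, which equals $T$ there. So a spectral gap for $\hat T$ would again extend $U$ meromorphically. Rescaling to $[0,1]$ completes the proof. \qed

\medskip
Suppose that $\Lambda$ is a large integer and $\lambda=\Lambda^{1-sp}$. The map of Step 2 has full increasing branches, so it is a circle map. Its product with $x\mapsto\Lambda x$ on $\TT^{d-1}$ has $J_*=\Lambda^{d-sp}$, and by Step 3 it has no spectral gap. This settles the equality case for $sp<1$ in every dimension.

\section{Proof of Theorem \ref{sharpd}}

Choose integers $N\ge2$ and $M\ge2N+3$ with $M^\xi<N^d<M^{d-sp}$. This is possible for large $M$. We modify $T_0x=Mx$ on disjoint small sets $E_t$, so that a set of positive measure passes through all of them in turn. Constants $C$ depend on $d,N,M$, but not on the small parameter $\epsilon$ below.

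\subsection*{Step 1: Blocks and tracks}
Inside $Q=[0,1]^d$ take the disjoint blocks
$$B^0=[1/M,(N+1)/M]^d,\qquad B^1=[(N+2)/M,(2N+2)/M]^d.$$
Put $a_0=N/M$ and $a_k=1-(1-a_0)(1-\epsilon)^k$. For $c\in\{0,1\}$ let $z_c$ be the centre of the homothety taking $B^c$ to $Q$, and let $B^c_k=z_c+a_k(Q-z_c)$. For $k\geq 1$ take a smooth $\chi$, equal to $1$ on $B^c_{k-1}$ and supported in the interior of $Q$, with $|D^i\chi|\le C(1-a_{k-1})^{-i}$ for $i\le2$. Define
$$\psi^c_k(x)=x+(a_k/a_{k-1}-1)\chi(x)(x-z_c).$$
Then $|D\psi_k^c-\mathrm{Id}|\le C\epsilon$ and $|D^2\psi^c_k|\le C(1-\epsilon)^{-k}$. For small $\epsilon$ this is a diffeomorphism of $Q$. It is the identity near $\partial Q$ and maps $B^c_{k-1}$ onto $B^c_k$ by a homothety.

Let $c(t)=1$ if $t$ is a square and $c(t)=0$ otherwise. Put $\ell(t)=\lfloor t^{2/3}\rfloor$, $K(t)=\lfloor t^{1/4}\rfloor$, and
$$F_{t,n}=\{x\colon T_0^ix\in B^{c(t+i)}\text{ for }0\le i<n\},\qquad E_t=F_{t,\ell(t)} .$$
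The set $F_{t,n}$ is a union of $N^{dn}$ $M$-adic cubes of generation $n$. We use only $t\ge t_0$, with $t_0$ large. The interval $[t,t+\ell(t))$ then contains two consecutive squares, and their distance identifies them. So the word $c(t)\dots c(t+\ell(t)-1)$ occurs at no other position, and the sets $E_t$ are pairwise disjoint.

\subsection*{Step 2: The map}
Let
$$k(t,n)=\min\{(n-\ell(t+n))_+,\ K(t+n)\}.$$
Let $\Psi_{t,n}$ act on each cube of $F_{t,n}$ as a rescaled copy of $\psi^c_{k}\circ\dots\circ\psi^c_1$, with $c=c(t+n)$ and $k=k(t,n)$, and as the identity elsewhere. It is the identity everywhere if $n\le\ell(t)$. Put $H_{t,n}=\Psi_{t,0}\circ\dots\circ\Psi_{t,n-1}$. By induction, on each cube of $F_{t,n}$ the map $H_{t,n}$ is a homothety of ratio $\prod_{i<n}(a_{k(t,i)}/a_0)$.

Fix $t$ and put $j(n)=n-\ell(t+n)$. Call $n$ {\it active} if $1\le j(n)\le K(t+n)$. For active $n$ we have $k(t,n)=j(n)$ and $k(t+1,n-1)=j(n)-1$. For the other $n\geq1$ these two numbers are equal, so that $\Psi_{t+1,n-1}\circ T_0=T_0\circ\Psi_{t,n}$ on $E_t$. Let $n_t-1$ be the largest active integer. Then $n_t=\ell(t)(1+o(1))$. Define
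\begin{equation}\label{defT}
T=H_{t+1,n-1}\circ T_0\circ H_{t,n}^{-1}\quad\text{on }E_t .
\end{equation}
The right side is the same for all $n\ge n_t$. Outside $\bigcup_tE_t$ put $T=T_0$. Thus $T=T_0\circ\Theta$, where $\Theta$ is a diffeomorphism of each cube of each $E_t$, equal to the identity near its boundary.

\subsection*{Step 3: Expansion and regularity}
Let $x\in E_t$, and let $n\le n_t$ be maximal with $x\in F_{t,n}$. We may assume that $x$ is interior to a cube of $F_{t,n}$. Near $H_{t,n_t}(x)$, the map $T$ is a homothety of ratio
$$M\prod_{i<n,\ i\text{ active}}\frac{a_{j(i)-1}}{a_{j(i)}},$$
composed, if $n$ is active, with a copy of $(\psi^c_{j(n)})^{-1}$ rescaled to a cube of side at least $M^{-n}$.

The sequence $j(i)$ increases by $1$ except at the jumps of $\ell(t+i)$, where it stays constant. These jumps are at least $t^{1/3}$ apart, while active $i$ have $j(i)\le K(2t)$. So at most one value of $j$ is repeated in the product, and only once. Since $\prod_{j\geq1}a_{j-1}/a_j=a_0$, the product lies in $[(1-C\epsilon)a_0,1]$. Therefore the singular values of $DT$ on $E_t$ lie between
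$$\lambda=(1-C\epsilon)N\quad\text{and}\quad\Lambda=(1+C\epsilon)M,$$
and
\begin{equation}\label{second}
|D^2T|\le C(1-\epsilon)^{-K(2t)}M^{n_t}=M^{\ell(t)(1+o(1))}\quad\text{on }E_t .
\end{equation}

The map $T$ is the uniform limit of the smooth $(\lambda,\Lambda)$-maps obtained by modifying $T_0$ on finitely many $E_t$. So it is a $(\lambda,\Lambda)$-map, and $\Lambda^\xi<\lambda^d\le J_*$ for small $\epsilon$.

Almost everywhere $DT=M\,\mathrm{Id}+\sum_t\phi_t$, where the $\phi_t$ are smooth, uniformly bounded and supported in $E_t$. If $A_t$ denotes the bound in \eqref{second}, then $\omega_p(\phi_t,z)\le Cm(E_t)^{1/p}\min\{1,A_tz\}$. Hence
$$\|\phi_t\|_{B^s_{p,1}}\le Cm(E_t)^{1/p}A_t^s=\big(N^dM^{sp-d}\big)^{\ell(t)/p}e^{o(\ell(t))}.$$
This is summable, so $DT\in B^s_{p,1}$.

\subsection*{Step 4: A wandering set}
The sets $H_{t,n}(F_{t,n})$ decrease with $n$ to a set $\Gamma_t\subset E_t$ of measure $\prod_na_{k(t,n)}^d$. This is positive, because $k(t,n)=K(t+n)$ for large $n$ and $\sum_n(1-\epsilon)^{K(n)}<\infty$. By \eqref{defT}, $T\Gamma_t\subset\Gamma_{t+1}$. Since the $E_t$ are disjoint, every invariant probability gives measure zero to
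$$\Omega=\bigcup_{n\geq0}T^{-n}\Gamma_{t_0}.$$

\subsection*{Step 5: No acip}
The map $T$ sends each cube of the first generation onto $Q$. We use the cylinders of $T$ for this partition, and we ignore the null set of orbits that meet its boundary.

Call a cube of $F_{t,n}$ {\it admissible} if $n\le\ell(t)$. It contains a cube of $E_t$, so it is not properly contained in a cube of any $E_{t'}$. Hence $\Theta$ preserves it, and $T$ maps it onto an admissible cube of generation $n-1$. By induction, admissible cubes are cylinders of $T$.

Let $\beta(x)$ be the supremum of the generations of the admissible cubes that contain $x$. There are at most $(2N^d)^n$ admissible cubes of generation $n$, and $2N^d<M^d$. So $\beta$ is finite almost everywhere. Moreover $\beta\le\beta\circ T+1$, we have $\beta\ge\ell(t)$ on $E_t$, and $\beta$ is constant on the cylinder of length $\beta(x)+1$ around $x$.

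Suppose that $\mu$ is an acip. In the natural extension, $\beta(x_{-i})/i$ converges almost surely, by the ergodic theorem for the function $\beta-\beta\circ T\le1$. It tends to $0$ in measure, so the limit is $0$. Fix $\delta\in(0,1)$ with $M^{2\delta}<\lambda$. By Poincar\'e recurrence, for $\mu$-almost every $x$ there are an integer $b$ and infinitely many $n$ such that
$$\beta(T^{n-i}x)\le\delta i+b\qquad(0\le i\le n).$$

For such $n$, let $Z$ be the cylinder of length $n+b+1$ around $x$. Then $\beta\le\delta i+b$ on $T^{n-i}Z$, so this set meets only the $E_t$ with $\ell(t)\le\delta i+b$. By \eqref{second}, $\log J$ is Lipschitz there with constant $O(M^{2(\delta i+b)})$. The diameter of $T^{n-i}Z$ is at most $\sqrt d\,\lambda^{-i}$. Summing over $i$, the distortion of the Jacobian of $T^{n+b+1}\colon Z\to Q$ is bounded independently of $n$.

So $m(\Omega\cap Z)/m(Z)$ stays away from zero along these cylinders. By the martingale convergence theorem, $\mu$-almost every $x$ lies in $\Omega$. This contradicts Step 4. \qed

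\end{document}
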